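\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Des}[2]{\mathscr{D}_{#1,#2}}
\newcommand{\Par}{\Lambda^+}
\newcommand{\pReg}{\Lambda^+_p}
\newcommand{\wref}{\preccurlyeq}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ps}{\mathsf{p}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{ques}[defn]{Question}
\newtheorem{eg}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Descent Algebras beyond the Coprime Case]{Modular Idempotents and Higher Lie Powers and Modules beyond the Coprime Case}
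\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a non-recursive formula, in terms of a modular Zassenhaus factorization, for orthogonal primitive idempotents of the descent algebras of type $A$ in characteristic $p$. We identify the higher Lie power of a composition with a tensor product of truncated symmetric powers of Lie powers. This holds whenever the parts are coprime to $p$, and it holds for arbitrary parts once $p$ is large in terms of their number. For $p=2$ we find all compositions for which it holds. In every characteristic we classify the projective higher Lie modules. Finally, we prove three conjectures of Lim on the right ideals generated by the descent elements.
\end{abstract}

\subjclass[2010]{17B01, 05E10, 20C30, 20C20}
\maketitle

\section{Introduction}

Let $F$ be an infinite field of characteristic $p>0$ and let $V$ be a finite dimensional $F$-space. The free Lie algebra $L(V)$ is a graded subspace of the tensor algebra $T(V)$. Its component $L^n(V)$, the $n$th Lie power, is the image of the Dynkin-Specht-Wever element $\omega_n\in F\sym{n}$ on $T^n(V)$, and the right ideal $\Lie_F(n)=\omega_nF\sym{n}$ is the Lie module. When $p\nmid n$, these modules were described by Donkin-Erdmann \cite{DE}. The case $p\mid n$ is much harder, and the progress made by Erdmann-Schocker \cite{ES} and Bryant-Schocker \cite{BS} rests on the descent algebra.

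The descent algebra $\Des{n}{F}\subseteq F\sym{n}$ of Solomon \cite{Sol} has a basis $\{\Xi^q\}$ labelled by the compositions $q$ of $n$. In characteristic zero, its idempotents and its action on $T^n(V)$ were determined by Garsia-Reutenauer \cite{GR}, and Blessenohl-Laue \cite{BL} studied a second basis $\{\omega_q\}$ built from the elements $\omega_n$. In characteristic $p$, the radical was found by Atkinson-van Willigenburg \cite{AW}, and the primitive idempotents are labelled by the $p$-regular partitions \cite{ES}. Lim \cite{Lim} constructed such idempotents by inverting a table of Young characters and then lifting one idempotent at a time; Benson-Lim \cite{BeL} extended this to all finite Coxeter groups.

The paper \cite{Lim} also studies the higher Lie powers $L^q(V)=\omega_q\cdot T^n(V)$, the higher Lie modules $\Lie_F(q)=\omega_qF\sym{n}$ and the right ideals $X^q_F=\Xi^qF\sym{n}$. It determines $\Lie_F(q)$ when no part of $q$ is divisible by $p$. It determines $L^q(V)$ when, in addition, no part is repeated $p$ times. It ends with three conjectures about $X^q_F$. We know of no later work on these hypotheses or conjectures, and they are our main subject.

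We summarize our results on higher Lie powers and modules first. Write $m_i$ for the number of parts of $q$ equal to $i$, and $\bar S^m$ for the $m$th symmetric power modulo multiples of $p$th powers. There is a natural embedding
\[L^q(V)\hookrightarrow\bigotimes_{i\geq1}\bar S^{m_i}(L^i(V)),\]
and we call $q$ \emph{full} if it is an isomorphism for all $V$. In that case the dimension and character of $L^q(V)$ are explicit, and
\[\Lie_F(q)\cong\mathrm{Ind}_{\prod_i\sym{i}\wr\sym{m_i}}^{\sym{n}}\big(\Lie_F(1)^{\wr m_1}\boxtimes\cdots\boxtimes\Lie_F(n)^{\wr m_n}\big).\]
Let $\ell_p(q)$ be the number of parts of $q$ that do not exceed its largest part divisible by $p$, with $\ell_p(q)=0$ if there is no such part. Our main result, Theorem \ref{T: full}, states that
\[q\text{ is full whenever }p>12^{\ell_p(q)}.\]
There is no restriction on $n$ or on the powers of $p$ dividing the parts. The case $\ell_p(q)=0$ already contains the corresponding isomorphisms in \cite[Theorems 4.4 and 5.1]{Lim} and removes the $p$-regularity hypothesis from the second. Some dependence on $\ell_p(q)$ is necessary, since $(p,1^{p-1})$ is not full. For $p=2$ we classify the full compositions (Corollary \ref{C: two}). For all $p$ and all $q$, we show that $\Lie_F(q)$ is projective exactly when $p\nmid\prod_ii^{m_i}m_i!$ (Theorem \ref{T: proj}). We do not classify the full compositions for odd $p$, and we have no formula for $\dim_F\Lie_F(q)$ when $q$ is not full.

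Section \ref{S: prelim} contains the background. In Section \ref{S: idem}, we give a formula for the modular idempotents that needs no matrix inversion and no successive lifting. It also strengthens the triangularity in \cite[Theorem 3.7]{Lim} from weak to strong refinement (Theorem \ref{T: idem}). Section \ref{S: full} proves the main result, and Section \ref{S: nonfull} treats non-full compositions and projectivity. In Section \ref{S: Xi}, we prove \cite[Conjectures 8.16, 8.17 and 8.18]{Lim}, the last in a more general form, and decide when $X^q_F$ is projective.

\section{Preliminary}\label{S: prelim}

Throughout, $R$ is a commutative ring with $1$ and $F$ is an infinite field of characteristic $p>0$. Our conventions for permutations are those of \cite{Lim}.

\subsection{Generalities}
A composition $q\vDash n$ has $\ell(q)$ parts, of which $m_i(q)$ equal $i$. Put
\[m(q)!=\prod_im_i(q)!,\qquad q?=\prod_ii^{m_i(q)}m_i(q)!.\]
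We write $s\leqslant q$ if $q$ is obtained from $s$ by adding up runs of consecutive parts (strong refinement). We write $s\wref q$ if this holds for some rearrangement of $s$ (weak refinement). We say $q$ is coprime to $p$ if all its parts are. The sets of partitions and $p$-regular partitions of $n$ are $\Par(n)$ and $\pReg(n)$.

For $p\nmid k$, let $a_k(\lambda)=\sum_jp^jm_{kp^j}(\lambda)$. Two partitions are $p$-equivalent, $\lambda\sim_p\mu$, if all these numbers agree. Each class contains a unique $p$-regular partition $\mu$, whose multiplicities are the $p$-adic digits of the $a_k$. It is reached from any $\lambda\sim_p\mu$ by repeatedly merging $p$ equal parts. Each class also contains a unique partition $\mu^\circ$ coprime to $p$, and $\mu^\circ\wref\lambda\wref\mu$.

\subsection{The descent algebras}
Let $V$ be a free $R$-module of finite rank. The algebra $T(V)$ is the enveloping algebra of $L(V)$, and has the coproduct $\Delta$ for which $L(V)$ is primitive. The group $\sym{n}$ acts on $T^n(V)$ on the left by place permutations. If $V$ has basis $1,\ldots,n$, we identify $R\sym{n}$ with the multilinear part of $T^n(V)$. Left multiplication then permutes places and right multiplication permutes letters.

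Let $a\star b=\mathrm{mult}\circ(a\otimes b)\circ\Delta$ be the convolution product. Let $\Xi^{(n)}$ be the identity of $T^n(V)$, with $\Xi^{(0)}=1$, and let $\omega_n$ be the left-normed bracketing. For $q=(q_1,\ldots,q_k)$,
\[\Xi^q=\Xi^{(q_1)}\star\cdots\star\Xi^{(q_k)},\qquad\omega_q=\omega_{q_1}\star\cdots\star\omega_{q_k}=(\omega_{q_1}\otimes\cdots\otimes\omega_{q_k})\,\Xi^q.\]
The $\Xi^q$ with $q\vDash n$ are a basis of $\Des{n}{R}$, so $(\bigoplus_n\Des{n}{R},\star)$ is the free algebra on the $\Xi^{(n)}$. Juxtaposition and powers in $\Des{n}{R}$ refer to the product of $R\sym{n}$. By \cite[Proposition 1.1]{GR}, the span of $\{\Xi^s:s\leqslant q\}$ is a right ideal of $\Des{n}{R}$. Also $\Xi^s\in R\sym{n}\Xi^q$ whenever $s\wref q$, since we may split the blocks further and then permute them.

The rule $y\cdot v=[y,v]$ makes $L(V)$ a right $T(V)$-module, and $L^{b+k}(V)=L^b(V)\cdot T^k(V)$ for $b\geq1$. Writing $\omega$ for $\omega_n$ on each $T^n(V)$, we have the standard identities (see \cite[Chapter 1]{Reu} and \cite{GKL})
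\begin{gather}
\omega(uy)=[\omega(u),y],\qquad\omega(y)=by\qquad(u\in T^a(V),\ a\geq1,\ y\in L^b(V)),\label{Eq: Dynkin}\\
n\,\Xi^{(n)}=\sum_{j=1}^n\Xi^{(n-j)}\star\omega_j.\label{Eq: Newton}
\end{gather}
A Lie monomial of type $s$ is a product $y_1\cdots y_m$ with $y_i\in L^{s_i}(V)$. By \cite[Theorem 2.1]{GR},
\begin{equation}\label{Eq: GR}
\Xi^q\cdot y_1\cdots y_m=\sum y_{S_1}\cdots y_{S_k}.
\end{equation}
Here the sum is over the ordered set partitions $(S_1,\ldots,S_k)$ of $\{1,\ldots,m\}$ with $\sum_{j\in S_i}s_j=q_i$, and $y_S$ is the product of the $y_j$, $j\in S$, in their original order. The number $\varphi^q(s)$ of terms is the value of the Young character $\varphi^q$ at cycle type $s$. It is zero unless $s\wref q$, and $\varphi^q(q)=m(q)!$.

If $s=q$, then \eqref{Eq: GR} is the \emph{symmetrization} of $y_1\cdots y_k$, the sum over all permutations of factors of equal degree. Let $N^q(V)\subseteq L^{q_1}(V)\otimes\cdots\otimes L^{q_k}(V)$ be the span of these symmetrizations, and let $N_R(q)\subseteq R\sym{n}$ be its multilinear part. The group $\sym{n}$ permutes the set partitions of type $q$ transitively, so, with $m_i=m_i(q)$,
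\begin{equation}\label{Eq: induced}
N_R(q)\cong\mathrm{Ind}_{\prod_i\sym{i}\wr\sym{m_i}}^{\sym{n}}\big(\Lie_R(1)^{\wr m_1}\boxtimes\cdots\boxtimes\Lie_R(n)^{\wr m_n}\big).
\end{equation}
This module is free of rank $n!/q?$. Over $F$, the symmetrization $S^m(W)\to W^{\otimes m}$ has kernel spanned by the monomials with an exponent at least $p$. Hence
\begin{equation}\label{Eq: truncated}
N^q(V)\cong\bigotimes_i\bar S^{m_i}(L^i(V)),\qquad\text{where }\bar S(W)=S(W)/(w^p:w\in W).
\end{equation}

\subsection{Solomon's epimorphism}
The linear map $c$ with $c(\Xi^q)=\varphi^q$ is an algebra homomorphism from $\Des{n}{R}$ to the $R$-valued functions on $\Par(n)$ \cite{Sol}. Over $F$, its image has as a basis the characteristic functions $\chi_\mu$, $\mu\in\pReg(n)$, of the $p$-equivalence classes \cite[\S2]{ES}.

Call $U\subseteq\Par(n)$ an \emph{upper set} if $\lambda\in U$ and $\lambda\wref\mu$ imply $\mu\in U$. Let $K_U\subseteq R\sym{n}$ be the span of the multilinear Lie monomials whose type rearranges to a member of $U$. The next lemma is the multilinear form of the Poincar\'e-Birkhoff-Witt filtration in \cite[\S3]{BS}.

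\begin{lem}\label{L: PBW}
Let $U$ be an upper set. Then $K_U$ is a right ideal and a left $\Des{n}{R}$-module. If $\lambda$ is minimal in $U$, then $\Xi^\lambda$ induces an isomorphism $K_U/K_{U\setminus\{\lambda\}}\cong N_R(\lambda)$, and each $a\in\Des{n}{R}$ acts on this quotient as the scalar $c(a)(\lambda)$.
\end{lem}
\begin{proof}
The first assertion follows from \eqref{Eq: GR}. Swapping two adjacent factors changes a Lie monomial by one of strictly coarser type, so \eqref{Eq: GR} also gives the scalar. For each subset of the letters, fix a basis of the multilinear Lie elements on it. Order all these elements by decreasing degree. By the Poincar\'e-Birkhoff-Witt theorem, the ordered multilinear products of type $\lambda$ give a basis of the quotient. The element $\Xi^\lambda$ kills $K_{U\setminus\{\lambda\}}$ and sends these products to their symmetrizations. Since the factors of each product are distinct, these form a basis of $N_R(\lambda)$.
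\end{proof}

In particular, $\ker c$ maps a Lie monomial with $j$ factors to a combination of Lie monomials with fewer factors. We recover the known fact (cf. \cite{AW}) that $(\ker c)^n=0$.

\section{Modular Idempotents of $\Des{n}{F}$}\label{S: idem}

In characteristic zero, factorizing $\sum_n\Xi^{(n)}$ into exponentials gives the Zassenhaus idempotents \cite{KLT,NST}. We truncate the exponentials.

\begin{defn}
Define $Z_n\in\Des{n}{F}$ by
\[\sum_{n\geq0}\Xi^{(n)}=\cdots\star\exp_p(Z_3)\star\exp_p(Z_2)\star\exp_p(Z_1),\qquad\exp_p(Z)=\sum_{m=0}^{p-1}\frac{Z^{\star m}}{m!}.\]
For $\lambda\in\pReg(n)$, put $f_\lambda=\frac1{m(\lambda)!}Z_{\lambda_1}\star\cdots\star Z_{\lambda_{\ell(\lambda)}}$.
\end{defn}

In degree $n$ the factorization says $\sum_{\lambda\in\pReg(n)}f_\lambda=\Xi^{(n)}$, and this determines $Z_n=f_{(n)}$. For example, if $p=2$ then $Z_1=\Xi^{(1)}$, $Z_2=\Xi^{(2)}$, $Z_3=\Xi^{(3)}+\Xi^{(2,1)}$ and $Z_4=\Xi^{(4)}+\Xi^{(3,1)}+\Xi^{(2,1,1)}$.

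\begin{lem}\label{L: f}
We have $c(f_\lambda)=\chi_\lambda$ for all $\lambda\in\pReg(n)$.
\end{lem}
\begin{proof}
By the description of $\varphi^q$, the value $c(a\star b)(\nu)$ is the sum of $c(a)(\nu')c(b)(\nu'')$ over all ways of splitting the labelled parts of $\nu$ into two sets $\nu',\nu''$. Suppose that $c(a)=\chi_\mu$ and $c(b)=\chi_{(kp^j)}$, where $p\nmid k$. Suppose also that adding the part $kp^j$ to $\mu$ gives a $p$-regular partition $\lambda$. Evaluating at the partitions coprime to $p$ and using Lucas' theorem, we get
\[c(a\star b)=\binom{a_k(\mu)+p^j}{p^j}\chi_\lambda=m_{kp^j}(\lambda)\,\chi_\lambda.\]
Now use induction on $n$. Adding one part at a time proves the lemma for $\lambda\neq(n)$. Then $c(Z_n)=1-\sum_{\lambda\neq(n)}\chi_\lambda=\chi_{(n)}$.
\end{proof}

\begin{thm}\label{T: idem}
Let $Q\geq n$ be a power of $p$. The elements
\[e_\lambda=f_\lambda^{\,Q}\Big(\sum_{\mu\in\pReg(n)}f_\mu^{\,Q}\Big)^{Q-1}\qquad(\lambda\in\pReg(n))\]
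are orthogonal primitive idempotents of $\Des{n}{F}$ with sum $1$, defined over $\mathbb F_p$, and $c(e_\lambda)=\chi_\lambda$. Moreover, $e_\lambda-\frac1{m(\lambda)!}\Xi^\lambda$ is a linear combination of the $\Xi^s$ with $s$ a proper \emph{strong} refinement of $\lambda$.
\end{thm}
\begin{proof}
Write $D=\Des{n}{F}$, $g_\lambda=f_\lambda^Q$ and $u=\sum g_\lambda$. By Lemma \ref{L: f}, both $f_\lambda^2-f_\lambda$ and $u-1$ lie in $\ker c$, so their $Q$th powers vanish. Thus $g_\lambda^2=g_\lambda$ and $u^Q=1$. In particular, $\sum g_\lambda D=D$.

On each composition factor of the left regular module, exactly one $g_\lambda$ acts as $1$ and the others act as $0$. These factors are one-dimensional, so $\sum\dim g_\lambda D=\dim D$. Therefore $D=\bigoplus g_\lambda D$. The $e_\lambda=g_\lambda u^{-1}$ are the components of $1$ in this decomposition, so they are orthogonal idempotents. They are primitive because $c(e_\lambda)=\chi_\lambda$ and $\ker c$ is nilpotent.

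The element $f_\lambda$ lies in the right ideal spanned by $\{\Xi^s:s\leqslant\lambda\}$. Hence $e_\lambda=\sum_{s\leqslant\lambda}d_s\Xi^s$ for some $d_s$. Evaluating $c(e_\lambda)$ at $\lambda$ gives $d_\lambda\,m(\lambda)!=1$.
\end{proof}

\begin{rem}
The idempotents of \cite{Lim} do not have the last property. For $p=2$, the one labelled by $(4,1)$ in \cite[Appendix A]{Lim} involves $\Xi^{(2,1,2)}$.
\end{rem}

\section{Higher Lie Powers and Modules}\label{S: full}

In this section and the next, $V$ is an $F$-space, $T=T(V)$ and $L=L(V)$. We first translate fullness into a statement about polynomials.

\subsection{Polynomial functions on $L$}
Fix a basis $\E$ of $L$ consisting of homogeneous elements. Let $z_\eps$, $\eps\in\E$, be the coordinate functions. We call these \emph{variables} and give $z_\eps$ the \emph{weight} $\deg\eps$. Put
\[\A=\bar S\Big(\bigoplus_j(L^j)^*\Big)=F[z_\eps:\eps\in\E]/(z_\eps^p).\]
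Let $\A_q$ be the span of the monomials whose variables have weights $q_1,\ldots,q_{\ell(q)}$. Let $\A'$ be the subalgebra generated by the variables of weight coprime to $p$. In degrees less than $p$, we identify $\A$ with the polynomial ring.

Let $\OO=\bigoplus_n(T^n)^*$ be the shuffle algebra, whose product is dual to $\Delta$. The group $\sym{p}$ acts freely on the ordered partitions of a set into $p$ nonempty subsets. So homogeneous elements of $\OO$ of positive degree have $p$th power zero, and there is an algebra homomorphism
\[\rho:\A\to\OO,\qquad\rho(f)=f\circ\omega_j\quad\text{for }f\in(L^j)^*.\]
The identification $\mathrm{End}(T^n)=T^n\otimes(T^n)^*$ turns $\star$ into the product of $T\otimes\OO$. Let $x_j\in L^j\otimes\OO$ correspond to $\omega_j$. Then $\rho(f)=(f\otimes1)x_j$, and $x_q:=x_{q_1}\cdots x_{q_{\ell(q)}}$ lies in $L^q(V)\otimes\OO$.

\begin{lem}\label{L: dual}
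For every $q\vDash n$, we have $L^q(V)\subseteq N^q(V)$. There is an identification $\A_q=N^q(V)^*$ under which $\rho|_{\A_q}$ is the transpose of $\omega_q:T^n\to N^q(V)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $q$ is full, that is, $L^q(V)=N^q(V)$ for all $V$;
\item[(ii)] $\rho$ is injective on $\A_q$ for all $V$;
\item[(iii)] $\dim_F\Lie_F(q)=n!/q?$.
\end{enumerate}
\end{lem}
\begin{proof}
For a word $w$, the element $\omega_qw$ is a sum over ordered set partitions of type $q$. The permutations of blocks of equal size act freely on these, so $\omega_qw$ is a sum of symmetrizations. This proves the inclusion.

The symmetrization of a product of elements of $\E$, with multiplicities $a_\eps$, is $\prod a_\eps!$ times its orbit sum. So the orbit sums with all $a_\eps<p$ form a basis of $N^q(V)$. This basis is dual to the monomial basis of $\A_q$ when $f_1\cdots f_k$ acts as $f_1\otimes\cdots\otimes f_k$. Since $\rho(f_1\cdots f_k)=(f_1\otimes\cdots\otimes f_k)\circ\omega_q$, we get the second assertion and the equivalence of (i) and (ii).

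Condition (iii) says $\Lie_F(q)=N_F(q)$. This is equivalent to (i), because $N^q(V)$ is spanned by the images of $N_F(q)$ under linear maps $F^n\to V$.
\end{proof}

\begin{lem}\label{L: free}
The map $\rho$ is injective on $\A'$.
\end{lem}
\begin{proof}
Let $0\neq\Phi=\sum\Phi_\lambda$ with $\Phi_\lambda\in\A_\lambda$, the sum being over partitions coprime to $p$. Choose $\lambda$ with $\Phi_\lambda\neq0$ and $\ell(\lambda)$ minimal. Let $u$ be a Lie monomial of type $\lambda$. By \eqref{Eq: GR}, $\rho(\Phi_\mu)(u)=0$ for $\mu\neq\lambda$. By \eqref{Eq: Dynkin}, $\omega_\lambda u$ is the symmetrization of $u$ multiplied by $\prod\lambda_i\neq0$. These elements span $N^\lambda(V)$, so $\rho(\Phi)(u)=\Phi_\lambda(\omega_\lambda u)\neq0$ for some $u$.
\end{proof}

The next lemma is an instance of the vanishing of the $p$-curvature of a connection with enough horizontal sections (cf. \cite[\S5]{Katz}).

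\begin{lem}\label{L: curvature}
If $p\mid r$, then in $\Des{r}{F}$ we have
\begin{equation}\label{Eq: curvature}
\omega_r=\sum_{s\vDash r,\ \ell(s)\geq2}c_s\omega_s
\end{equation}
for some $c_s\in\mathbb F_p$. For $p=2$, the right side can be taken to be $\sum_{0<a<r}\omega_{(a,r-a)}$.

Consequently, each $\omega_j$ is the value at $Y_i=\omega_i$, under $\star$, of a noncommutative polynomial $\Pi_j$ of weight $j$ in indeterminates $Y_i$ of weight $i$, $p\nmid i$. We take $\Pi_j=Y_j$ if $p\nmid j$. If $j=kp^m$ with $p\nmid k$, then setting $Y_i=0$ for $i\neq k$ turns $\Pi_j$ into $Y_k^{p^m}$.
\end{lem}
\begin{proof}
Work in $(\prod_n\Des{n}{F},\star)$. Let $\vartheta$ be the derivation multiplying degree $n$ by $n$, and put $\sigma=\sum\Xi^{(n)}$ and $\omega=\sum\omega_n$. Equation \eqref{Eq: Newton} reads $\vartheta\sigma=\sigma\star\omega$. Hence the operator $\nabla a=\vartheta a+\omega\star a$ equals $\sigma^{-1}\star\vartheta(\sigma\star a)$, and so is conjugate to $\vartheta$. Since $\vartheta^p=\vartheta$, we get $\nabla^p=\nabla$. Applying this to $1$ gives $\omega=\nabla^{p-1}\omega$. In degree $r$, the only term on the right with one factor is $r^{p-1}\omega_r=0$. This proves \eqref{Eq: curvature}, including the case $p=2$. Induction gives $\Pi_j$.

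Now send $\Xi^{(n)}$ to the complete symmetric function of degree $n$ over $F$. By \eqref{Eq: Newton}, $\omega_n$ goes to the power sum $\ps_n$. The $\ps_i$ with $p\nmid i$ are algebraically independent, and $\ps_{kp^m}=\ps_k^{p^m}$. So the commutative image of $\Pi_{kp^m}$ is $Y_k^{p^m}$, which gives the last assertion.
\end{proof}

\subsection{Lowering the weight}
Lemma \ref{L: free} shows that $\ker\rho$ has no nonzero element of weight less than $p$. We shall turn any relation with few variables per monomial into one of small weight.

For $y\in L^b$, define two derivations of $\A$ by their values on $f\in(L^j)^*$. Put $\alpha_yf=f([\,\cdot\,,y])\in(L^{j-b})^*$ if $j>b$, and $\alpha_yf=0$ otherwise. Put $\beta_yf=bf(y)$ if $j=b$, and $\beta_yf=0$ otherwise. Both lower weight by $b$. The first preserves degree and the second lowers it by one. If $\partial_u$ is the directional derivative along $u\in L$, then
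\begin{equation}\label{Eq: alpha}
\alpha_y\Phi=\sum_{\eps\in\E}z_\eps\,\partial_{[\eps,y]}\Phi.
\end{equation}

\begin{lem}\label{L: stable}
The kernel of $\rho$ is stable under $\delta_y=\alpha_y+\beta_y$.
\end{lem}
\begin{proof}
As $y$ is primitive, $(\tau_ya)(u)=a(uy)$ defines a derivation $\tau_y$ of $\OO$. By \eqref{Eq: Dynkin}, $\tau_y\rho$ and $\rho\delta_y$ agree on the variables. Hence they agree on $\A$.
\end{proof}

For the next lemma, take a second set of variables $h_\eps$, $\eps\in\E$, with $h_\eps$ of weight $\deg\eps$.

\begin{lem}\label{L: sl2}
Let $\Theta\in F[h_\eps,z_\eps:\eps\in\E]$ be nonzero and of degree less than $p$ in the $h_\eps$. Suppose that $\sum_\eps z_\eps\,\partial\Theta/\partial h_\eps=0$. Then some monomial of $\Theta$ has $h$-weight at most its $z$-weight.
\end{lem}
\begin{proof}
For $i\geq1$, let $E_i=\sum z_\eps\,\partial/\partial h_\eps$ and $F_i=\sum h_\eps\,\partial/\partial z_\eps$, both summed over $\deg\eps\geq i$. For a monomial, let $a_i$ and $b_i$ count its $h$-variables and $z$-variables of weight at least $i$. We construct nonzero polynomials $\Theta_i$, each a sum of some terms of the previous one, such that $E_i\Theta_i=0$ and $(a_i,b_i)$ is constant on $\Theta_i$.

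Let $\Theta_1$ be a nonzero bihomogeneous component of $\Theta$. Given $\Theta_{i-1}$, keep the terms with $b_i$ maximal, and among them those with one fixed value of $a_i$. The operator $E_{i-1}-E_i$ preserves $(a_i,b_i)$, while $E_i$ changes it by $(-1,1)$. So $E_{i-1}\Theta_{i-1}=0$ implies $E_i\Theta_i=0$.

We claim that $a_i\leq b_i$ on $\Theta_i$. The commutator $[E_i,F_i]$ multiplies each monomial by its value of $b_i-a_i$. This gives the usual identity
\[E_iF_i^m\Theta_i=m(b_i-a_i-m+1)F_i^{m-1}\Theta_i.\]
Suppose $a_i>b_i$, and take the least $m\geq1$ with $F_i^m\Theta_i=0$. Then $m\leq b_i+1\leq a_i<p$ and $-a_i\leq b_i-a_i-m+1<0$. So the right side is nonzero, a contradiction.

Some monomial occurs in every $\Theta_i$. Its $h$-weight is $\sum a_i$ and its $z$-weight is $\sum b_i$.
\end{proof}

\begin{lem}\label{L: peel}
Let $w\geq0$ and $k=2w+1<p$. Call a variable \emph{large} if its weight exceeds $3w+1$. Let $\Phi\in\A$ have degree less than $p$ and be homogeneous in weight. Suppose that each monomial of $\Phi$ is a product of large variables and a monomial of weight at most $w$. Suppose that a large variable occurs, and let $r$ be the greatest weight of a variable in $\Phi$. Then $\alpha_y\Phi\neq0$ for some homogeneous $y\in L$ with $\deg y\geq r-k$.
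\end{lem}
\begin{proof}
Suppose not. Note that $r-k>w$. Since $\deg\Phi<p$ and $L^r=L^{r-k}\cdot T^k$, there are $y_0\in L^{r-k}$ and $u_0\in T^k$ with $\partial_{y_0\cdot u_0}\Phi\neq0$. View polynomials as combinations of monomials in the large variables, with coefficients in the other variables. Fix such a monomial $M$ occurring in $\partial_{y_0\cdot u_0}\Phi$. For $u\in T$, let $\psi(u)$ be the coefficient of $M$ in $\partial_{y_0\cdot u}\Phi$.

The linear map $\psi$ is nonzero on $T^k$ and vanishes on $T^i$ for $i>k$. Put $m=\wt\Phi-\wt M-(r-k)$. Then $\psi(T^i)$ has weight $m-i$, so $m\geq k$. All monomials in the values of $\psi$ have weight at most $w$.

Apply \eqref{Eq: alpha} to $y=y_0\cdot u$, so that $[\eps,y]=-y_0\cdot(u\eps)$. Only the $\eps$ with $\deg\eps\leq k$ contribute, and for these $z_\eps$ is not large. Taking the coefficient of $M$, we obtain
\begin{equation}\label{Eq: psi}
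\sum_{\eps\in\E}z_\eps\,\psi(u\eps)=0\qquad\text{for all }u\in T.
\end{equation}

Let $d\geq0$ be least such that $\psi$ is nonzero on a product of $d$ elements of $\E$. Then $d\leq k<p$. By minimality, $\psi(\eps_1\cdots\eps_d)$ is symmetric in $\eps_1,\ldots,\eps_d$. Hence
\[\Theta=\sum_{\eps_1,\ldots,\eps_d\in\E}h_{\eps_1}\cdots h_{\eps_d}\,\psi(\eps_1\cdots\eps_d)\]
is a nonzero polynomial. By \eqref{Eq: psi}, it satisfies the hypothesis of Lemma \ref{L: sl2}. Each of its monomials has total weight $m$ and $z$-weight at most $w$. So that lemma gives $m\leq2w$, contradicting $m\geq k$.
\end{proof}

We can now prove the main result. Recall that $\ell_p(q)$ counts the parts of $q$ that do not exceed the largest part divisible by $p$.

\begin{thm}\label{T: full}
Let $q\vDash n$ and $m_i=m_i(q)$. If $q$ is coprime to $p$, or more generally if $p>12^{\ell_p(q)}$, then $q$ is full. Thus, naturally in $V$,
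\[L^q(V)\cong\bigotimes_i\bar S^{m_i}(L^i(V)),\]
and $\Lie_F(q)$ is isomorphic to the induced module \eqref{Eq: induced}, of dimension $n!/q?$.
\end{thm}
\begin{proof}
By Lemma \ref{L: dual}, we must show that $\rho$ is injective on $\A_q$. If $q$ is coprime to $p$, this follows from Lemma \ref{L: free}. Otherwise, let $r_0$ be the largest part divisible by $p$. Let $q'$ consist of the parts at most $r_0$, and let $q''$ consist of the others. Then $\A_q=\A_{q'}\otimes\A_{q''}$ and $\A_{q''}\subseteq\A'$. By Lemma \ref{L: curvature}, $\rho(\A_{q'})$ lies in the algebra generated by the $\rho(z_\eps)$ with $\deg\eps\leq r_0$ and $p\nmid\deg\eps$. So Lemma \ref{L: free} gives $\rho(\A_q)\cong\rho(\A_{q'})\otimes\A_{q''}$. We may therefore assume that $q=q'$, so that $\ell=\ell(q)$ satisfies $p>12^\ell$.

Let $0\neq\Phi\in\A_q$. We claim that there are homogeneous $y_1,\ldots,y_g\in L$ such that $\alpha_{y_g}\cdots\alpha_{y_1}\Phi$ is nonzero of weight less than $p$.

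We keep track of a nonzero polynomial $\Psi$ of this form, a multiset $I$, and integers $t,w\geq0$. We require each monomial of $\Psi$ to factorize as $MM'$, where $\wt M'\leq w$ and $M$ is a product of at most $t$ variables whose weights form a submultiset of $I$. Start with $\Psi=\Phi$, $I=\{q_1,\ldots,q_\ell\}$, $t=\ell$ and $w=0$. As long as $\wt\Psi>w$, we have $t\geq1$ and $I\neq\emptyset$, and we perform one of the following steps.
\begin{enumerate}
\item[(a)] Suppose some $j\in I$ has $j\leq3w+1$. Remove one copy of $j$ from $I$ and replace $w$ by $4w+1$. The requirement is preserved by moving at most one variable from $M$ to $M'$.
\item[(b)] Otherwise, apply Lemma \ref{L: peel} to $\Psi$, obtaining $y$. As $\deg y\geq r-k>w$, the derivation $\alpha_y$ kills the variables of $M'$. It sends each variable of $M$ to a linear form of weight at most $k=2w+1$. Replace $\Psi$ by $\alpha_y\Psi\neq0$, $t$ by $t-1$, and $w$ by $3w+1$.
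\end{enumerate}
Each kind of step occurs at most $\ell$ times. Step (a) multiplies $2w+1$ by at most $4$, and step (b) multiplies it by $3$. So $2w+1\leq12^\ell<p$ throughout. Together with $\deg\Psi=\ell<p$, this justifies each use of Lemma \ref{L: peel}. The process ends with $\wt\Psi\leq w<p$, proving the claim.

The element $\delta_{y_g}\cdots\delta_{y_1}\Phi$ has the same weight as $\Psi$, and its component of degree $\ell$ is $\Psi$. It is therefore a nonzero element of $\A'$. By Lemma \ref{L: free}, it is not in $\ker\rho$. By Lemma \ref{L: stable}, neither is $\Phi$.
\end{proof}

Let $\boldsymbol\mu$ be the M\"obius function and let $\mathsf l_i=\frac1i\sum_{d\mid i}\boldsymbol\mu(d)\ps_d^{i/d}$ be the formal character of $L^i(V)$. Define symmetric functions $\bar{\mathsf h}_m$ in $X_1,X_2,\ldots$ by
\[\sum_m\bar{\mathsf h}_mt^m=\prod_a\big(1+X_at+\cdots+(X_at)^{p-1}\big).\]
Equation \eqref{Eq: truncated} gives the following extension of \cite[Corollaries 5.3 and 5.5]{Lim}.

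\begin{cor}
If $q$ is full, then $L^q(V)$ has formal character $\prod_i\bar{\mathsf h}_{m_i(q)}\circ\mathsf l_i$, where $\circ$ is plethysm. Its dimension is the product over $i$ of the coefficients of $t^{m_i(q)}$ in $(1+t+\cdots+t^{p-1})^{\dim L^i(V)}$.
\end{cor}

\section{Non-full Compositions and Projective Higher Lie Modules}\label{S: nonfull}

We first give two criteria which hold for every prime.

\begin{thm}\label{T: criteria}
Suppose that exactly $s\geq1$ parts of $q$ are divisible by $p$.
\begin{enumerate}
\item[(i)] If $s=1$, the part divisible by $p$ is $r$, and neither $1$ nor $r-1$ is a part of $q$, then $q$ is full.
\item[(ii)] If $s+m_1(q)\geq p$, then $q$ is not full.
\item[(iii)] If $p=2$, and $r$ and $r-1$ are both parts of $q$ for some even $r$, then $q$ is not full.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{L: dual}, the order of the parts is irrelevant. For (i), let $q=(r,q_2,\ldots,q_k)$, and take $y\in L^{r-1}$, $v\in V$ and $y_i\in L^{q_i}$. Apply \eqref{Eq: GR} to $yvy_2\cdots y_k$. In each term exactly two factors, of degrees $a$ and $b$ say, share a block. Comparing degrees gives $\{r-1,1,a+b\}=\{r,a,b\}$ as multisets. Hence $\{a,b\}=\{r-1,1\}$, and the two factors are $y$ and $v$. By \eqref{Eq: Dynkin}, $\omega_q\cdot yvy_2\cdots y_k$ is $(r-1)q_2\cdots q_k\neq0$ times the symmetrization of $[y,v]y_2\cdots y_k$. These elements span $N^q(V)$.

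For (ii), let $V$ have basis $v_0,\ldots,v_{\ell(q)}$ and let $\xi\in V^*$ be the coefficient of $v_0$. For $i,j\geq1$, let $f_{i,j}\in(L^j)^*$ be the coefficient of the word $v_0^{j-1}v_i$. Evaluation on the elements $(\mathrm{ad}\,v_0)^{j-1}v_i$ and $v_0$ shows that the $f_{i,j}$ and $\xi$ are linearly independent. For $j\geq2$, the word $v_0^j$ occurs in no element of $L^j$. Let $p\mid r$ and compare the coefficients of $v_0^{r-1}v_i$ in \eqref{Eq: curvature}, viewed in $T\otimes\OO$. The first factor of each term on the right contributes $\rho(\xi)$ or $0$. Thus
\[\rho(f_{i,r})\in\rho(\xi)\OO.\]
Put $b=\min(m_1(q),p-1)$. Let $\Phi\in\A_q$ be the product of $\xi^b$, accounting for $b$ parts equal to $1$, and the forms $f_{i,q_i}$ for the other parts. Then $\Phi\neq0$. But $\rho(\Phi)$ is divisible by $\rho(\xi)^{s+b}$, and $s+b\geq p$. So $\rho(\Phi)=0$.

For (iii), the case $r=2$ follows from (ii). If $r\geq4$, the formula for $p=2$ in Lemma \ref{L: curvature} gives $\rho(f_{1,r})=\rho(\xi)\rho(f_{1,r-1})$. Hence $\rho(f_{1,r}f_{1,r-1})=0$. Multiplying by forms $f_{i,j}$ with distinct $i\geq2$, one for each other part, gives a nonzero element of $\A_q\cap\ker\rho$.
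\end{proof}

Theorems \ref{T: full} and \ref{T: criteria} cover every composition when $p=2$.

\begin{cor}\label{C: two}
Let $p=2$. Then $\dim_F\Lie_F(q)=n!/q?$ if and only if either all parts of $q$ are odd, or $q$ has exactly one even part $r$ and neither $1$ nor $r-1$ is a part of $q$.
\end{cor}

This agrees with the table for $n\leq6$ in \cite[Appendix C]{Lim}. Our next result was proved for $q$ coprime to $p$ in \cite[Corollary 4.8]{Lim}.

\begin{thm}\label{T: proj}
For any $q\vDash n$, the module $\Lie_F(q)$ is projective if and only if $p\nmid q?$.
\end{thm}
\begin{proof}
By \eqref{Eq: Dynkin} and \eqref{Eq: GR}, $\omega_q$ acts on $N^q(V)\supseteq L^q(V)$ as the scalar $q?$. So if $p\nmid q?$, then $\omega_q/q?$ is an idempotent and $\Lie_F(q)$ is projective.

Conversely, suppose that $\Lie_F(q)$ is projective. Then it is injective, and so equals $eF\sym{n}$ for an idempotent $e$. Hence $L^q(W)=e\cdot T^n(W)$ for every $W$. Let $\dim V\geq2$. Choose $y_i\in L^i(V)$ for $p\nmid i\leq n$, and let $y_j\in T^j(V)$ be the value of $\Pi_j$ at these elements for every $j\leq n$. We claim that
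\begin{equation}\label{Eq: point}
y_q:=y_{q_1}\cdots y_{q_{\ell(q)}}\in L^q(V).
\end{equation}

Let $B=F[b_1,\ldots,b_n]/(b_1^2,\ldots,b_n^2)$, with maximal ideal $B^+$, and let $W=V^{\oplus n}$. Write $v^{(a)}$ for $v$ in the $a$th copy of $V$. The map $v\mapsto\sum_av^{(a)}\otimes b_a$ extends to an algebra homomorphism $\theta:T(V)\to T(W)\otimes B$. It commutes with place permutations. It is injective on $T^n(V)$, as we see from the component in $V^{(1)}\otimes\cdots\otimes V^{(n)}\otimes b_1\cdots b_n$.

Form $\A$, $\rho$ and $x_j$ for the space $W$. For $p\nmid i$ we have $\theta(y_i)\in L^i(W)\otimes B^+$, and all $p$th powers in $B^+$ vanish. So, by Lemma \ref{L: free}, there is a homomorphism $\pi:\rho(\A')\to B$ with $(1\otimes\pi)x_i=\theta(y_i)$ for $p\nmid i\leq n$. By Lemma \ref{L: curvature}, each $x_j$ with $j\leq n$ has coefficients in $\rho(\A')$, and $(1\otimes\pi)x_j=\theta(y_j)$. Therefore $\theta(y_q)=(1\otimes\pi)x_q$ lies in $L^q(W)\otimes B$, and is fixed by $e$. Injectivity of $\theta$ gives $ey_q=y_q$, proving \eqref{Eq: point}.

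Let $j=kp^m$ with $p\nmid k$. If $y_k$ is the only nonzero chosen element, then $y_j=y_k^{p^m}$. This is nonzero, and for $m\geq1$ it is not in $L^j(V)$, by the Poincar\'e-Birkhoff-Witt theorem. So the conditions $y_j\neq0$, and $y_j\notin L^j(V)$ when $p\mid j$, are nonempty Zariski open conditions on our choices. As $F$ is infinite, we can satisfy them for all $j\leq n$ at once.

Now $y_q$ is a nonzero pure tensor in $N^q(V)\subseteq\bigotimes_iL^{q_i}(V)$. So each $y_{q_i}$ lies in $L^{q_i}(V)$, and $q$ is coprime to $p$. Choose $f_j\in(L^j)^*$ with $f_j(y_j)=1$ for each part $j$. The functional $\bigotimes_if_{q_i}$ takes the value $1$ on $y_q$. On the symmetrization of any tensor, it takes $m(q)!$ times its value on that tensor. Hence $p\nmid m(q)!$.
\end{proof}

\begin{ques}
What is the least $p_0(\ell)$ such that all compositions with $\ell$ parts are full whenever $p>p_0(\ell)$? Theorem \ref{T: full} gives $p_0(\ell)\leq12^\ell$, and we have not optimized the base. By Theorem \ref{T: criteria}(ii), $p_0(\ell)$ is at least as large as every prime not exceeding $\ell$.
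\end{ques}

\section{The Right Ideals $\Xi^qR\sym{n}$}\label{S: Xi}

Let $X^q_R=\Xi^qR\sym{n}$, and write $K^q=K_U$ for the upper set $U=\{\lambda\in\Par(n):\lambda\not\wref q\}$. A basis of $X^q_R$ is given in \cite[Theorem 8.2]{Lim}, and Grinberg-Vassilieva \cite{GV} give one for the ideal generated by $\Xi^q$ on the other side. We need only the following presentation.

\begin{lem}\label{L: kernel}
Left multiplication by $\Xi^q$ induces an isomorphism $R\sym{n}/K^q\cong X^q_R$.
\end{lem}
\begin{proof}
By \eqref{Eq: GR}, $\Xi^qK^q=0$. Let $a\notin K^q$. Expand $a$ in the ordered products used in the proof of Lemma \ref{L: PBW}. Some type $\lambda\wref q$ occurs, and we choose one that is minimal. Then $\lambda$ is minimal in the upper set generated by all types that occur. So $\Xi^\lambda a\neq0$ by Lemma \ref{L: PBW}. Since $\Xi^\lambda\in R\sym{n}\Xi^q$, we get $\Xi^qa\neq0$.
\end{proof}

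From now on, $\{e_\mu:\mu\in\pReg(n)\}$ is any set of orthogonal idempotents of $\Des{n}{F}$ with sum $1$ and $c(e_\mu)=\chi_\mu$. We may take those of Theorem \ref{T: idem} or those of \cite{Lim}. Put
\[I(q,\mu)=\{\lambda\in\Par(n):\lambda\wref q,\ \lambda\sim_p\mu\}.\]
The next theorem proves \cite[Conjectures 8.16 and 8.17]{Lim}. For $q=(n)$, it is the multilinear case of the Filtration Theorem of Bryant-Schocker \cite[\S3]{BS}.

\begin{thm}\label{T: Xi}
For every $q\vDash n$,
\[X^q_F=\bigoplus_{\mu\in\pReg(n)}\Xi^qe_\mu F\sym{n}.\]
The summand $\Xi^qe_\mu F\sym{n}$ has a filtration with one factor $N_F(\lambda)$ for each $\lambda\in I(q,\mu)$. In particular, its dimension is the number of permutations with cycle type in $I(q,\mu)$.
\end{thm}
\begin{proof}
By Lemma \ref{L: PBW}, $F\sym{n}/K^q$ is a $(\Des{n}{F},F\sym{n})$-bimodule. It is thus the direct sum of the submodules $e_\mu(F\sym{n}/K^q)$. The isomorphism of Lemma \ref{L: kernel} carries these onto the $\Xi^qe_\mu F\sym{n}$.

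Removing minimal partitions one at a time gives a bimodule filtration of $F\sym{n}/K^q$ with factors $N_F(\lambda)$, $\lambda\wref q$. The idempotent $e_\mu$ acts on the factor labelled by $\lambda$ as $\chi_\mu(\lambda)$. Multiplication by $e_\mu$ is exact, and the rest follows.
\end{proof}

The next corollary contains \cite[Conjecture 8.18]{Lim}, which is the case where $n$ is a power of $p$. For $p^2\nmid n$, compare \cite[Theorem 10]{ES}.

\begin{cor}
Let $p\mid n$ and $\xi=(n/p,\ldots,n/p)\vDash n$. There is an exact sequence
\[0\to\Lie_F(n)\to e_{(n)}F\sym{n}\to\Xi^\xi e_{(n)}F\sym{n}\to0,\]
whose maps are inclusion and left multiplication by $\Xi^\xi$.
\end{cor}
\begin{proof}
The module $\Lie_F(n)=K_{\{(n)\}}$ is fixed pointwise by $e_{(n)}$ and killed by $\Xi^\xi$. Let $(n)\neq\lambda\sim_p(n)$. Repeated merging of $p$ equal parts leads from $\lambda$ to $(n)$, and the last step starts at $\xi$. So $\lambda\wref\xi$. By Theorem \ref{T: Xi}, the kernel of the second map has dimension $n!/(n)?=(n-1)!$, which is $\dim_F\Lie_F(n)$.
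\end{proof}

Finally, we determine which summands in Theorem \ref{T: Xi} are projective.

\begin{thm}\label{T: Xi proj}
Let $q\vDash n$ and $\mu\in\pReg(n)$, and put $Y=\Xi^qe_\mu F\sym{n}$.
\begin{enumerate}
\item[(i)] If $\mu^\circ\not\wref q$, then $Y=0$.
\item[(ii)] If $\mu\wref q$, then $Y\cong e_\mu F\sym{n}$ is projective.
\item[(iii)] In all other cases, $Y$ is not projective.
\end{enumerate}
Thus $X^q_F$ is projective if and only if $\{\lambda\in\Par(n):\lambda\wref q\}$ is a union of $p$-equivalence classes.
\end{thm}
\begin{proof}
Write $I=I(q,\mu)$. In case (i), $I$ is empty. In case (ii), $I$ is the whole class of $\mu$, so the surjection $e_\mu F\sym{n}\to Y$ is an isomorphism by dimension.

In case (iii), $I\neq\emptyset$ and $\mu\notin I$. Idempotents with the same image under $c$ are conjugate, so we may assume that $e_\mu$ is defined over $\mathbb F_p$. Lift it to an idempotent $\hat e\in\Des{n}{\Z_p}$. Each $c(\hat e)(\lambda)$ is an idempotent of $\Z_p$, and so equals $0$ or $1$. Hence $Y$ lifts to the lattice $\hat e(\Z_p\sym{n}/K^q)$, whose character $\zeta$ is that of $\bigoplus_{\lambda\in I}N_\Q(\lambda)$. If $Y$ were projective, so would be this lattice, and $\zeta$ would vanish on $p$-singular elements. We show that it does not.

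Take indeterminates $t_i$ and put $t_\lambda=\prod_it_{\lambda_i}$. By \eqref{Eq: induced}, the Frobenius characteristic $\mathrm{ch}\,N_\Q(\lambda)$ is the product of the plethysms $\mathsf h_{m_i(\lambda)}\circ\mathsf l_i$, where $\mathsf h_m$ is the complete symmetric function (cf. \cite[Theorem 8.23]{Reu}). Therefore
\[\sum_\lambda t_\lambda\,\mathrm{ch}\,N_\Q(\lambda)=\exp\sum_{a,d,j\geq1}\frac{\boldsymbol\mu(d)}{adj}\,t_{dj}^a\,\ps_{ad}^j.\]
Set all power sums other than $\ps_1$ and $\ps_p$ to zero, and write $\gamma_j=t_j^p-t_{pj}$. The right side becomes
\[\exp\Big(\sum_j\frac{t_j}{j}\,\ps_1^j+\sum_j\frac{\gamma_j}{pj}\,\ps_p^j\Big).\]
Let $\eta$ be the linear functional with $\eta(t_\lambda)=1$ for $\lambda\in I$, and $\eta(t_\lambda)=0$ otherwise. Then $\zeta$ at cycle type $(p^k,1^{n-pk})$ is a positive multiple of
\begin{equation}\label{Eq: character}
\sum_{\kappa\vdash k}\ \sum_{\nu\vdash n-pk}\frac{\eta\big(t_\nu\prod_i\gamma_{\kappa_i}\big)}{p^{\ell(\kappa)}\,\kappa?\,\nu?}.
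\end{equation}

Splitting a part $pj$ into $p$ parts equal to $j$ preserves membership of $I$. So $\eta(t_\nu\gamma_j)\geq0$ for all $\nu$ and $j$. Some such value is positive, because a sequence of mergers leads from a member of $I$ to $\mu\notin I$. Let $k$ be the least $j$ for which a positive value occurs. Then $\eta$ vanishes on the ideal generated by $\gamma_1,\ldots,\gamma_{k-1}$. Only $\kappa=(k)$ contributes to \eqref{Eq: character}, and the sum is positive.
\end{proof}

\begin{eg}
For odd $p$, the module $X^{(p,p)}_F$ is projective, although $(p,p)$ is not coprime to $p$. Indeed, $(2^p)\not\wref(p,p)$, and merging $p$ parts equal to $1$ in a partition of $2p$ always gives a weak refinement of $(p,p)$.
\end{eg}

\end{document}
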